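\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{natbib}

\newcommand{\1}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\cal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof }}{\ \rule{2.5mm}{2.5mm}}

\begin{document}

\title{Asset Trading in Continuous Time: \\ A Short Proof of the Cautionary Tale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zame (2022) showed that a net trade attainable by continuous trading may not be a limit of net trades attainable by discrete trading when terminal wealth must be non-negative. His argument consists of two theorems, which give necessary conditions for approximation, and two examples in which the conditions fail. This paper gives short proofs of all four results. The first theorem follows from one identity, which writes a rounded portfolio as an average of two feasible ones, and the second is a corollary of the first. Both examples follow, without either theorem, from the fact that a monotone function lies between its limits at infinity.
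\end{abstract}

\section{Introduction}

Since \cite{Merton} and \cite{BS}, much of financial theory has let investors revise their portfolios at every instant. With that freedom a few assets can implement a Walrasian allocation \citep{DH,AR}. Actual investors trade only at separate moments, so one would like to know whether they can come close to the same allocation.

\cite{Zame} showed that they may not. Consider a consumer with terminal endowment $e$ who wants the net trade $z$, and who may use only strategies that leave her terminal wealth non-negative. Zame's Theorem 1 says that if $z$ is a weak limit of net trades she can reach with finitely many trading dates, then it is a norm limit of feasible net trades of a special form: she observes which of finitely many events has occurred before the terminal date, and buys a corresponding portfolio. His Theorem 2 is the analogue for self-financing strategies whose trading dates accumulate at the terminal date. His Examples 1 and 2 exhibit an equilibrium net trade that violates these conditions.

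The difficulty in Theorem 1 is that rounding a portfolio can destroy feasibility. Zame selects an approximating strategy, shrinks it to create slack, lays down a grid for each asset, and estimates the rounding error against both the slack and the desired accuracy. Our starting point is that, in suitable units, \emph{a rounding error is itself a feasible portfolio}. If $h$ is a bounded feasible portfolio and $u=\lceil mh\rceil-mh$, then
$$
\frac{\lceil mh\rceil}{m+1}=\frac{m}{m+1}\,h+\frac{1}{m+1}\,u .
$$
The left side takes finitely many values. The right side is feasible by convexity and tends to $h$. There is no slack to measure and there are no tolerances to balance. We then obtain Theorem 2 by applying Theorem 1 to an economy that ends early. This also covers unbounded holdings, which Zame's definition allows but his proof does not treat.

The negative conclusions turn out to need neither theorem. Zame reduces to a finite partition and argues cell by cell, with separate arguments for bounded and unbounded dividends and three lemmas on Gaussian integrals. We show instead, by one short lemma, that in his economy every feasible discrete net trade is at least $-1$. This bound passes to weak limits, and the equilibrium net trade violates it.

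The closest earlier work is Zame's own, and we know of no other proof of his theorems. The use of convexity, the ideas of shrinking and of rounding upward, and the bound $-1$ all come from his paper. Our contribution is the identity above, the reduction of Theorem 2 to Theorem 1, and the direct proof of the bound. The identity is a form of the familiar fact that a convex set with interior points lies in the closure of its interior. \citet[Theorem 5.4]{GK} spread the cost of trading whole shares over many copies of a claim, in a finite model. Our lemma rests on a principle known from superhedging: when the next price move has full support, a hedge must work at every possible price. See \cite{CGT} for discrete trading and \cite{GRS} for transaction costs. For positive approximation results under other assumptions, see \cite{DP}, \cite{KP} and \cite{KS}.

\section{Framework}

The model is that of \cite{Zame}. We recall the parts that the proofs use.

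\subsection{The Static Economy}

There is one good, consumed at dates $0$ and $T$. Date $T$ bundles belong to $L^2=L^2(\Omega,\cF,P)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\Vert\cdot\Vert$. Relations between random variables hold almost surely. We fix a date $T$ endowment $e\in L^2$, with $e\geq b$ for some constant $b>0$. A net trade $y\in L^2$ is \emph{feasible} if $y+e\geq0$. We also fix a feasible \emph{target} net trade $z$.

A sequence or net $(z^n)$ converges \emph{weakly} to $z$ if $\langle z^n-z,y\rangle\to0$ for all $y\in L^2$. We use Mazur's theorem: a norm-closed convex subset of $L^2$ is weakly closed.\footnote{Let $z^n$ lie in the set and converge weakly to $z$, and let $y$ be the point of the set nearest to $z$. Then $\langle z-y,z^n-y\rangle\leq0$, and in the limit $\Vert z-y\Vert^2\leq0$.}

\subsection{The Dynamic Economy}

Information is described by a filtration $(\cF_t)_{0\leq t\leq T}$ that satisfies the usual conditions, with $\cF_T=\cF$. There are $J+1$ assets. They pay dividends $A=(A_0,\ldots,A_J)$ at date $T$, where $A_j\in L^2$ and $A_j\geq-C$ for some constant $C>0$. A \emph{portfolio} is a random vector $h$ in $\R^{J+1}$, and it pays $h\cdot A=\sum_jh_jA_j$. A \emph{trading strategy} is a predictable process $\theta$ of portfolios. It \emph{supports} the net trade $\theta(T)\cdot A$.

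Prices matter only in Section 4. There we are given a probability measure $Q$ with $dQ/dP$ bounded above and away from $0$, and prices are $S_j(t)=E_Q[A_j\,|\,\cF_t]$. A strategy is \emph{self-financing} if $E\int_0^T\theta_j^2\,d[S_j]<\infty$ for each $j$ and
$$
\theta(t)\cdot S(t)=\theta(0)\cdot S(0)+\int_0^t\theta\,dS \quad\mbox{for all } t .
$$
Its value is then a square-integrable $Q$-martingale. Since $S(T)=A$, it follows that
\begin{equation}\label{eq:sf}
\theta(t)\cdot S(t)=E_Q\big[\theta(T)\cdot A\,\big|\,\cF_t\big].
\end{equation}

\section{Simple Strategies}

A strategy is \emph{simple} if there are dates $0=t_0<\cdots<t_N=T$ such that on each interval $(t_i,t_{i+1}]$ it holds one bounded, $\cF_{t_i}$-measurable portfolio. It need not be self-financing.

\begin{theorem}[Zame]\label{thm:one}
Suppose that $z$ is the weak limit of a sequence or net $(z^n)$ of feasible net trades supported by simple strategies. Then for each $\ep>0$ one can find $t^*<T$, a finite $\cF_{t^*}$-measurable partition $\{X_\ell\}$ of $\Omega$ and real numbers $\alpha_{j\ell}$ such that $\Psi=\sum_{j,\ell}\alpha_{j\ell}\1_{X_\ell}A_j$ satisfies
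\begin{itemize}
\item[(a)] $\Psi+e\geq0$,
\item[(b)] $\Vert z-\Psi\Vert<\ep$.
\end{itemize}
\end{theorem}
The proof is in Appendix A.

Both examples take place in the following economy. Let $(\cF_t)$ be the augmented filtration of a standard Brownian motion $B$. Let $f:\R\to(1,4)$ be continuous, with
$$
f(0)>3,\qquad \lim_{c\to\pm\infty}f(c)=1,\qquad \gamma=E[f(B(T))]<2 .
$$
A tall, narrow bump will do.\footnote{Zame also takes $f$ smooth and single-peaked. He prints its range as $(1,3)$, which conflicts with $f(0)>3$; we read it as $(1,4)$.} Two consumers have endowments $(1,f(B(T)))$ and $(3,4-f(B(T)))$. Each has utility $v(x_0)+E[v(x)]$, with $v$ strictly increasing and strictly concave.

Price a bundle $(x_0,x)$ at $x_0+E[x]$. By Jensen's inequality, each consumer's best plan is to consume half her wealth at each date and in each state. Consumer 1 thus consumes $a=(1+\gamma)/2<3/2$, consumer 2 consumes $4-a$, and markets clear. This is the Walrasian equilibrium that Zame studies. We take $e=f(B(T))$ and $z=a-e$, the endowment and net trade of consumer 1.

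Because $a-f(0)<-1$ and $f$ is continuous, the event $F=\{z<-1\}$ has positive probability. Hence $\kappa=\int_F(-1-z)\,dP>0$, and for $y\in L^2$
\begin{equation}\label{eq:sep}
y\geq-1\quad\Longrightarrow\quad \Vert y-z\Vert\geq\langle y-z,\1_F\rangle\geq\kappa .
\end{equation}
So net trades bounded below by $-1$ cannot converge weakly to $z$. The next lemma, proved in Appendix B, supplies this bound in both examples.

\begin{lemma}\label{lem:floor}
Let $0\leq s<t\leq T$, and let $h_0,h_1$ be $\cF_s$-measurable random variables. Let $G:\R\to\R$ be monotone, and let $H:\R\to\R$ be a Borel function that tends to $1$ at $\pm\infty$. Then
$$
h_0+h_1G(B(t))+H(B(t))\geq0\quad\Longrightarrow\quad h_0+h_1G(B(t))\geq-1 .
$$
\end{lemma}

\noindent{\bf Example 1 } Let $A_0\equiv1$ and $A_1=g(B(T))$, where $g$ is non-negative and non-decreasing and $A_1\in L^2$. (Zame takes $g$ smooth and strictly increasing from $0$ to $1$.)

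The terminal portfolio of a simple strategy is $\cF_s$-measurable for some $s<T$. If its net trade $y$ is feasible, Lemma 1 with $t=T$, $G=g$ and $H=f$ gives $y\geq-1$. By (\ref{eq:sep}), \emph{no sequence or net of feasible net trades supported by simple strategies converges weakly to $z$.} The same bound applies to any $\Psi$ satisfying (a) of Theorem 1, so (b) fails for $\ep\leq\kappa$, whatever $g$ is. $\Box$

\section{Almost Simple Strategies}

A strategy is \emph{almost simple} if there are dates $0=t_0<t_1<\cdots$, either ending at $T$ or increasing to $T$, such that on each interval $(t_i,t_{i+1}]$ it holds one $\cF_{t_i}$-measurable portfolio with coordinates in $L^2$. There may now be no last trade. However, for each $t\in(0,T)$ the portfolio $\theta(t)$ is still $\cF_s$-measurable for some $s<t$, and this is all we need.

\begin{theorem}[Zame]\label{thm:two}
Suppose that $z$ is the weak limit of a sequence or net $(z^n)$ of feasible net trades supported by self-financing, almost simple strategies $\theta^n$. Then for each $t^*\in(0,T)$ and $\ep>0$ one can find $t^{**}\in(0,t^*)$, a finite $\cF_{t^{**}}$-measurable partition $\{X_\ell\}$ of $\Omega$ and real numbers $\alpha_{j\ell}$ such that $\Psi=\sum_{j,\ell}\alpha_{j\ell}\1_{X_\ell}A_j$ satisfies
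\begin{itemize}
\item[(a)] $E_Q[\Psi+e\,|\,\cF_{t^*}]\geq0$,
\item[(b)] $\big\Vert E_Q[\Psi-z\,|\,\cF_{t^*}]\big\Vert<\ep$.
\end{itemize}
\end{theorem}
This proof is also in Appendix A.

\medskip

\noindent{\bf Example 2 } Keep the economy and the assets of Example 1, and let $Q=P$. (Here Zame takes $g$ smooth, convex and strictly increasing from $0$ to $\infty$.) For $0<t<T$ put
$$
g_t(c)=E\big[g(c+B(T)-B(t))\big],\qquad f_t(c)=E\big[f(c+B(T)-B(t))\big].
$$
By independence of increments, $S_1(t)=g_t(B(t))$ and $E[e\,|\,\cF_t]=f_t(B(t))$. The function $g_t$ is non-negative and non-decreasing. It is finite, because $g_t(B(t))$ is integrable and $B(t)$ is unbounded above. By bounded convergence, $f_t$ tends to $1$ at $\pm\infty$.

Let $y$ be a feasible net trade supported by a self-financing, almost simple strategy $\theta$, and write $\theta(t)=(h_0,h_1)$. By (\ref{eq:sf}) and feasibility,
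$$
E[y\,|\,\cF_t]=h_0+h_1g_t(B(t))\geq-f_t(B(t)).
$$
Lemma 1 with $G=g_t$ and $H=f_t$ gives $E[y\,|\,\cF_t]\geq-1$. The $\sigma$-algebras $\cF_t$ with $t<T$ generate $\cF_T$, so $E[y\,|\,\cF_t]\to y$ in $L^2$ as $t\uparrow T$. Hence $y\geq-1$. By (\ref{eq:sep}), \emph{no sequence or net of feasible net trades supported by self-financing, almost simple strategies converges weakly to $z$.}

The conditions of Theorem 2 fail as well. If $\Psi$ satisfies (a), Lemma 1 gives $E[\Psi\,|\,\cF_{t^*}]\geq-1$. By (\ref{eq:sep}), the norm in (b) is then at least $\kappa-\Vert E[z\,|\,\cF_{t^*}]-z\Vert$, which exceeds $\kappa/2$ for $t^*$ near $T$. $\Box$

\medskip

Continuous trading can nevertheless support $z$. For instance, if $g=\exp$ then $dS_1=S_1\,dB$. The martingale representation theorem gives $z=E[z]+\int_0^T\zeta\,dB$, with $\zeta$ predictable and $E\int_0^T\zeta^2\,dt<\infty$. Holding $\zeta/S_1$ units of $A_1$, and the rest of the wealth $E[z\,|\,\cF_t]$ in $A_0$, is self-financing and supports $z$.

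\section{Conclusion}

The two halves of Zame's argument have separate explanations. The theorems hold because feasible portfolios form a convex set that contains all small long positions. The proofs therefore remain valid if the lower bounds on dividends and endowment are replaced by the weaker condition that $e\geq0$ and $A_j\geq-Ce$. The examples hold because the state can move arbitrarily far between two trades. Since the value of a fixed portfolio is monotone in the state, the consumer can pledge only what her endowment is worth in the tails. Smoothness of $f$ and $g$, and convexity of $g$, play no part.

\begin{thebibliography}{99}

\bibitem[Anderson and Raimondo(2008)]{AR}
Anderson, R. M. and R. C. Raimondo (2008), ``Equilibrium in continuous-time financial markets: Endogenously dynamically complete markets,'' \emph{Econometrica} 76, 841--907.

\bibitem[Black and Scholes(1973)]{BS}
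Black, F. and M. Scholes (1973), ``The pricing of options and corporate liabilities,'' \emph{Journal of Political Economy} 81, 637--654.

\bibitem[Carassus, Gobet and Temam(2006)]{CGT}
Carassus, L., E. Gobet and E. Temam (2006), ``A class of financial products and models where super-replication prices are explicit,'' hal-00171582.

\bibitem[Duffie and Huang(1985)]{DH}
Duffie, D. and C.-F. Huang (1985), ``Implementing Arrow-Debreu equilibria by continuous trading of few long-lived securities,'' \emph{Econometrica} 53, 1337--1356.

\bibitem[Duffie and Protter(1992)]{DP}
Duffie, D. and P. Protter (1992), ``From discrete- to continuous-time finance: Weak convergence of the financial gain process,'' \emph{Mathematical Finance} 2, 1--15.

\bibitem[Gerhold and Kr\"uhner(2018)]{GK}
Gerhold, S. and P. Kr\"uhner (2018), ``Dynamic trading under integer constraints,'' arXiv:1708.07661.

\bibitem[Guasoni, R\'asonyi and Schachermayer(2008)]{GRS}
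Guasoni, P., M. R\'asonyi and W. Schachermayer (2008), ``Consistent price systems and face-lifting pricing under transaction costs,'' \emph{Annals of Applied Probability} 18, 491--520.

\bibitem[Kardaras and Platen(2013)]{KP}
Kardaras, C. and E. Platen (2013), ``Multiplicative approximation of wealth processes involving no-short-sales strategies via simple trading,'' \emph{Mathematical Finance} 23, 579--590.

\bibitem[Kreps and Schachermayer(2021)]{KS}
Kreps, D. M. and W. Schachermayer (2021), ``Asymptotic synthesis of contingent claims with controlled risk in a sequence of discrete-time markets,'' \emph{Theoretical Economics} 16, 25--47.

\bibitem[Merton(1969)]{Merton}
Merton, R. C. (1969), ``Lifetime portfolio selection under uncertainty: The continuous-time case,'' \emph{Review of Economics and Statistics} 51, 247--257.

\bibitem[Zame(2022)]{Zame}
Zame, W. R. (2022), ``Asset trading in continuous time: A cautionary tale,'' arXiv:2207.03397.

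\end{thebibliography}

\section*{Appendix A: Proofs of Theorems 1 and 2}

\begin{proof}{\bf of Theorem 1 }
The statement does not depend on the units in which shares are counted. Multiplying the dividends by $b/((J+1)C)$, we may assume that $A_j\geq-e/(J+1)$ for each $j$. Then $u\cdot A$ is feasible for every portfolio $u$ with values in $[0,1]^{J+1}$.

Let $K$ be the set of feasible net trades $\varphi\cdot A$, where $\varphi$ takes finitely many values and is $\cF_t$-measurable for some $t<T$. Taking the level sets of $\varphi$ as the partition, we see that the theorem asserts that $z$ lies in the norm closure $\overline K$. Since $K$ is convex, $\overline K$ is weakly closed. So it suffices to show that each $z^n$ lies in $\overline K$.

Write $z^n=h\cdot A$, with $h$ bounded and $\cF_t$-measurable for some $t<T$. For a positive integer $m$, let $\lceil mh\rceil$ be $mh$ with each coordinate rounded up to an integer, and let $u_m=\lceil mh\rceil-mh\in[0,1]^{J+1}$. Then
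$$
\frac{\lceil mh\rceil}{m+1}\cdot A=\frac{m}{m+1}\,z^n+\frac{1}{m+1}\,u_m\cdot A .
$$
The portfolio on the left is $\cF_t$-measurable and takes finitely many values, and the right side is a convex combination of feasible net trades. So this net trade lies in $K$. It converges in norm to $z^n$ as $m\to\infty$, because $|u_m\cdot A|\leq\sum_j|A_j|\in L^2$.
\end{proof}

\bigskip

\begin{proof}{\bf of Theorem 2 }
Write $y^*=E_Q[y\,|\,\cF_{t^*}]$. The map $y\mapsto y^*$ preserves order. By the bounds on $dQ/dP$ it is a bounded linear operator on $L^2$, so $(z^n)^*\to z^*$ weakly. Consider the economy with terminal date $t^*$, dividends $A_j^*=S_j(t^*)\geq-C$, endowment $e^*\geq b$ and target $z^*$. Let $D$ be the set of feasible net trades supported by simple strategies in this economy.

The portfolio $h=\theta^n(t^*)$ is $\cF_s$-measurable for some $s<t^*$, and $h\cdot A^*=(z^n)^*\geq-e^*$ by (\ref{eq:sf}). Buying the bounded portfolio $h\1_{\{|h|\leq k\}}$ at date $s$ supports $(z^n)^*\1_{\{|h|\leq k\}}$. This net trade is feasible, and it converges in norm to $(z^n)^*$ as $k\to\infty$. Hence each $(z^n)^*$ lies in the weak closure of $D$, and so does $z^*$.

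Theorem 1 therefore applies in this economy. It gives a date $t^{**}<t^*$, which we may increase to make it positive, together with a partition and coefficients. Since $\sum_{j,\ell}\alpha_{j\ell}\1_{X_\ell}A_j^*=\Psi^*$, its conclusions read $\Psi^*+e^*\geq0$ and $\Vert z^*-\Psi^*\Vert<\ep$. These are (a) and (b).
\end{proof}

\section*{Appendix B: Proof of Lemma 1}

\begin{proof}{\bf of Lemma 1 }
Conditional on $\cF_s$, the variable $B(t)$ has a normal density, which is positive everywhere. By Fubini's theorem, for almost every $\omega$ the function $\psi(c)=h_0(\omega)+h_1(\omega)G(c)$ therefore satisfies $\psi(c)\geq-H(c)$ for Lebesgue-almost every $c$. Being monotone, $\psi$ has limits at $\pm\infty$, possibly infinite, and this inequality shows that both are at least $-1$. A monotone function lies between its limits, so $\psi(c)\geq-1$ for all $c$. Take $c=B(t,\omega)$.
\end{proof}

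\end{document}
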